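\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\oct}{\mathrm{oct}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}
\title[The fastest range for the pairs partition]{Growth of the pairs partition in strong regularity: tight bounds in the fastest range}
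\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular decomposition of a $3$-uniform hypergraph has a vertex partition and a pairs partition, and its quality is measured by a constant $\e_1$ and a function $\e_2$. Terry showed that in a hereditary property $\calH$, the size $L_{\calH}(\e_1,\e_2)$ of the pairs partition is constant, polynomial, or at least exponential. She conjectured that the last range is at least of tower type and contains no further jumps. We prove both conjectures by determining the growth in this range. For every $\e_2$ below a fixed polynomial, $L_{\calH}(\e_1,\e_2)$ is obtained by iterating $x\mapsto \Tw(1/\e_2(x))$ a total of $\Theta(\e_1^{-5/4})$ times. For polynomial $\e_2$ this is a wowzer function of height $\Theta(\e_1^{-5/4})$. The same bounds hold for the vertex partition, where the lower bound of Moshkovitz and Shapira has height $\Omega(\log \e_1^{-1})$.
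\end{abstract}
\maketitle

\section{Introduction}

The strong regularity lemma for $3$-uniform hypergraphs, or \emph{$3$-graphs}, is due to Frankl and R\"odl \cite{FR} and, in the form used here, to Gowers \cite{G06}. It splits the vertices into parts $V_1,\dots,V_t$, and each $V_i\times V_j$ into at most $\ell$ graphs. Most of these graphs are $\e_2(\ell)$-quasirandom, and the $3$-graph is $\e_1$-quasirandom relative to most of the triads they form. We call this an \emph{$(\e_1,\e_2(\ell))$-regular $(t,\ell)$-decomposition}; see Section \ref{sec:reg}. Terry \cite{T3,T4} introduced two functions which record how large $t$ and $\ell$ must be in a hereditary property.

\begin{definition}
Let $\calH$ be a hereditary $3$-graph property, $\e_1>0$ and $\e_2:\mathbb N\to(0,1]$. Call $(T,L)$ \emph{sufficient} if every large enough $H\in\calH$ has an $(\e_1,\e_2(\ell))$-regular $(t,\ell)$-decomposition for some $t\le T$ and $\ell\le L$. Then $T_{\calH}(\e_1,\e_2)$ is the least first coordinate of a sufficient pair, and $L_{\calH}(\e_1,\e_2)$ is the least second coordinate.
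\end{definition}

Our starting point is the following trichotomy. Its polynomial upper bound first appeared in \cite{T22}.

\begin{theorem}[Terry {\cite[Theorem 1.9]{T4}}]\label{thm:terry}
For each hereditary $3$-graph property $\calH$ there are $C,C'>0$ and a polynomial $p$ such that one of the following holds for all sufficiently small $\e_1$ and all $\e_2$ with $\e_2(x)\le p(\e_1,x^{-1})$.
\begin{enumerate}
\item (At least exponential) $L_{\calH}(\e_1,\e_2)\ge 2^{\e_1^{-C}}$.
\item (Polynomial) $\e_1^{-C}\le L_{\calH}(\e_1,\e_2)\le \e_1^{-C'}$.
\item (Constant) $L_{\calH}(\e_1,\e_2)=C$.
\end{enumerate}
Range (1) consists of the properties of infinite $\VC_2$-dimension.
\end{theorem}

Define the tower and wowzer functions by $\Tw(0)=W(0)=1$, $\Tw(x+1)=2^{\Tw(x)}$ and $W(x+1)=\Tw(W(x))$. Terry conjectured that in range (1) there is a choice of $\e_2$ for which $L_{\calH}\geq \Tw(\e_1^{-C})$, and that this range contains no more jumps \cite[Conjectures 1.11 and 1.12]{T4}. She also asked whether the tower bound holds for polynomial $\e_2$, which is part of a problem of Shapira \cite[Problem 1.7]{T4}.

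The general upper bound recorded in \cite{T3} applies $O(\e_1^{-2})$ times a function that is of tower type in $1/\e_2(x)$. For the vertex partition and polynomial $\e_2$, Moshkovitz and Shapira \cite{MS19,MS3} proved the lower bound $W(\Omega(\log\e_1^{-1}))$; see \cite{GSW} for this formulation. Terry \cite{T3} obtained $T_{\calH}\geq W(\Omega(\e_1^{-1/7}))$ when $1/\e_2$ is itself of wowzer type. These results do not bound $L_{\calH}$, whose definition allows $T$ to be arbitrarily large. We know of no lower bound on $L_{\calH}$ beyond Theorem \ref{thm:terry}.

We determine the growth throughout range (1). Given $\e_2$ tending to $0$, put
\[
\bar\e_2(x)=\max_{y\ge x}\e_2(y)\qquad\text{and}\qquad F(x)=\Tw\big(\lceil 1/\bar\e_2(x)\rceil\big).
\]
Of course $\bar\e_2=\e_2$ if $\e_2$ is non-increasing. We write $F^{(m)}$ for the $\lfloor m\rfloor$-fold iterate of $F$.

\begin{theorem}\label{thm:main}
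There are absolute constants $c_0,c_1,\e^*>0$ with the following property. Let $\calH$ be a hereditary $3$-graph property of infinite $\VC_2$-dimension, let $0<\e_1<\e^*$, and suppose $\e_2(x)\le(\e_1/x)^{100}$ for all $x$. Then
\[
F^{(c_0\e_1^{-5/4})}(1)\ \le\ L_{\calH}(\e_1,\e_2)\ \le\ F^{(c_1\e_1^{-5/4})}(1).
\]
The same inequalities hold for $T_{\calH}(\e_1,\e_2)$.
\end{theorem}

Both bounds are new. In particular, $L_{\calH}$ does depend on $\e_2$, as anticipated in \cite{T4}, and can be made to grow arbitrarily fast. For polynomial $\e_2$, the jump above the polynomial range goes past the conjectured tower, all the way to wowzer.

\begin{corollary}\label{cor:wowzer}
Let $\VC_2(\calH)=\infty$ and fix $K\ge100$. If $\e_1$ is sufficiently small and $(\e_1/x)^K\le\e_2(x)\le(\e_1/x)^{100}$, then $L_{\calH}(\e_1,\e_2)$ and $T_{\calH}(\e_1,\e_2)$ are both $W(\Theta(\e_1^{-5/4}))$.
\end{corollary}

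The next statement is a precise form of the conjecture that there are no more jumps.

\begin{corollary}\label{cor:jumps}
There is an absolute constant $c>0$ such that the following holds. If $\calH,\calH'$ have infinite $\VC_2$-dimension, $0<\e_1<\e^*$ and $\e_2(x)\le(c\e_1/x)^{100}$, then $L_{\calH'}(\e_1,\e_2)\le L_{\calH}(c\e_1,\e_2)$.
\end{corollary}

We have not optimized the exponent $100$, but some polynomial hypothesis on $\e_2$ is necessary; see the end of Section \ref{sec:together}.

\subsection{Methods and related work}
For the lower bound we attach labels to vertices and to pairs. If the vertex partition nearly determines one vertex label, then regularity of the $3$-graph makes the pairs partition nearly determine a pair label. Regularity of the pairs partition then makes the vertex partition nearly determine a much longer vertex label. This alternation, and the idea of closing it up by using several vertex classes, are due to Moshkovitz and Shapira \cite{MS19}. Exponential growth from balanced codes goes back to Gowers \cite{G97}, and arguments which test only degrees appear in \cite{MS16,GH}. Random labels on pairs are used as in \cite{T4}.

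The exponent $5/4$ is $1+1/4$. We divide the triples into about $\e_1^{-1}$ blocks, in the spirit of Conlon and Fox \cite{CF}. On each block we run a random walk with about $\e_1^{-1/4}$ steps of size about $\e_1^{1/8}$, in the spirit of Fox and Lov\'asz \cite{FL}. Each step drives one round of the alternation. The main difficulty is that a decomposition might hide a block, or cancel one step against the others. We prevent both by letting the block and the signs of the steps at $(x,y,z)$ be given by a sum of random labels on $xz$ and $yz$. Every round ends with a decoding argument, so errors do not accumulate.

The upper bound follows Tao's scheme \cite{Tao} of a coarse and a fine pairs partition. The new point is to make the \emph{square} of the error term weakly regular. Counting a linear hypergraph, as in \cite{KNRS}, then shows that an irregular triad carries energy $\Omega(\e_1^{1/4})$.

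\subsection{Outline}
Section \ref{sec:reg} gives the definitions and Section \ref{sec:tools} collects some lemmas. The upper bound is proved in Section \ref{sec:UB} and the lower bound in Section \ref{sec:LB}. Section \ref{sec:together} deduces the results stated above.

\subsection{Notation}
Sets are identified with their indicator functions, and averages are uniform. We set $\sgn(0)=1$. For $f:X_1\times\dots\times X_k\to\mathbb R$, let
\[
\|f\|_\square=\max\big|\E\, f(x_1,\dots,x_k)a_1(x_1)\cdots a_k(x_k)\big|,
\]
the maximum being over $[-1,1]$-valued $a_i$. It is attained at $\pm1$-valued functions. For $f$ on $X\times Y$ and $h$ on $X\times Y\times Z$, let
\[
C_4(f)=\E\prod_{i,j\in\{0,1\}}f(x_i,y_j),\qquad \oct(h)=\E\prod_{i,j,k\in\{0,1\}}h(x_i,y_j,z_k).
\]
We use the standard facts that $\|h\|_{\oct}=\oct(h)^{1/8}$ is a norm, and that $\|f\|_\square^4\le C_4(f)\le\|f\|_\square$ when $|f|\le1$ (see \cite{G06}).

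\section{Regularity}\label{sec:reg}

The definitions in this section are those of \cite{T4}, written with averages.

A set $P\subseteq X\times Y$ of density $d$ \emph{has $\dev_2(\delta)$} if $C_4(P-d)\le\delta$. This implies $\|P-d\|_\square\le\delta^{1/4}$. A \emph{triad} is a tuple $G=(X,Y,Z;P,P',P'')$ with $P\subseteq X\times Y$, $P'\subseteq X\times Z$ and $P''\subseteq Y\times Z$. We always denote the densities of these three components by $d_1,d_2,d_3$. The set of \emph{triangles} of $G$ has indicator
\[
1_G(x,y,z)=P(x,y)P'(x,z)P''(y,z).
\]
For a $3$-graph $H=(V,E)$, let $\overline E\subseteq V^3$ be the set of ordered edges. If $X,Y,Z\subseteq V$, let $d_H(G)$ be the proportion of triangles of $G$ lying in $\overline E$, and put $h_G=(\overline E-d_H(G))1_G$, a function on $X\times Y\times Z$.

\begin{definition}\label{def:dev}
The triad $G$ \emph{has $\dev_{2,3}(\e,\delta)$} if its components have $\dev_2(\delta)$ and $\oct(h_G)\le\e(d_1'd_2'd_3')^4$ for some $d_i'>0$ with $|d_i'-d_i|\le\delta$.
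\end{definition}

A \emph{$(t,\ell)$-decomposition} of $V$ consists of a partition $\calP_1=\{V_1,\dots,V_t\}$ of $V$ and a partition $\calP_2$ of $V^2$ obtained by splitting each $V_i\times V_j$ into $\ell$ possibly empty parts. Its triads are those with vertex sets in $\calP_1$ and components in $\calP_2$. Each element of $V^3$ is a triangle of exactly one of them.

\begin{definition}
A $(t,\ell)$-decomposition is \emph{$(\e,\delta)$-regular} for $H$ if at least $(1-\e)|V|^2$ pairs lie in parts with $\dev_2(\delta)$, and at least $(1-\e)|V|^3$ triples lie in triads with $\dev_{2,3}(\e,\delta)$.
\end{definition}

The condition on triples implies the condition on pairs. In \cite{T4} such a decomposition is called a $\dev_{2,3}(\e,\delta)$-regular $(t,\ell,\e,\delta)$-decomposition.

A property $\calH$ has \emph{infinite $\VC_2$-dimension} if for every $k$ some member has vertices $a_i,b_j,c_S$ ($i,j\in[k]$, $S\subseteq[k]^2$) such that $a_ib_jc_S$ is an edge exactly when $(i,j)\in S$. We use this only through the following fact (see \cite{TW,T4}).

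\begin{fact}\label{fact:univ}
If $\calH$ is hereditary and $\VC_2(\calH)=\infty$, then for each tripartite $3$-graph, some member of $\calH$ on the same vertex set agrees with it on all triples meeting the three sides.
\end{fact}

Indeed, if the sides have size at most $n$ and $k$ is large, each subset of $[n]^2$ is the trace of many sets $S$, so distinct vertices $c_S$ with the required links can be chosen.

\section{Tools}\label{sec:tools}

\subsection{Counting}
The first lemma follows from the definition of $\|\cdot\|_\square$ by fixing all the other variables.

\begin{lemma}\label{lem:count}
Consider an average, over independent variables, of a product of $[-1,1]$-valued factors. Suppose one factor is $f(x_1,\dots,x_k)$ and every other factor involves at most one of $x_1,\dots,x_k$. Then replacing $f$ by a constant $d$ changes the average by at most $\|f-d\|_\square$.
\end{lemma}

\begin{lemma}\label{lem:pasch}
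Let $g:X\times Y\times Z\to[-1,1]$, $\mu=\E g^2$ and $\|g^2-\mu\|_\square\le\delta$. Then $\oct(g)\le\mu^4+4\delta$.
\end{lemma}
\begin{proof}
Split the eight factors of $\oct(g)$ by the parity of $i+j+k$. By Cauchy--Schwarz and symmetry,
\[
\oct(g)\le\E\, g^2(x_0,y_0,z_0)\,g^2(x_0,y_1,z_1)\,g^2(x_1,y_0,z_1)\,g^2(x_1,y_1,z_0).
\]
Any two of these factors share exactly one variable. Apply Lemma \ref{lem:count} four times.
\end{proof}

The next lemma is a case of the known implication from octahedral regularity to discrepancy \cite{NRS}. We include a proof because we need the exponent $1/8$.

\begin{lemma}\label{lem:disc}
Let $\e$ be sufficiently small and $\delta\le(\e/\ell)^{100}$. Suppose $G$ has $\dev_{2,3}(\e,\delta)$ and $d_1,d_2,d_3\ge\e/\ell$. Then for all $[-1,1]$-valued $f$ and $g$,
\[
|\E\, h_G(x,y,z)f(x,y)g(z)|\le2\e^{1/8}d_1d_2d_3.
\]
\end{lemma}
\begin{proof}
Call the left side $S$, and let $k_{zz'}(x,y)=h_G(x,y,z)h_G(x,y,z')$. As $h_G$ vanishes off $P$, Cauchy--Schwarz gives $S^2\le d_1\E_{z,z'}|\E k_{zz'}|$. The function $k_{zz'}$ is supported on a rectangle of density
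\[
w_{zz'}=\E_{x,y}P'(x,z)P'(x,z')P''(y,z)P''(y,z').
\]
The inequality $(\E k)^4\le C_4(k)$, applied inside this rectangle, gives $|\E k_{zz'}|\le w_{zz'}^{1/2}C_4(k_{zz'})^{1/4}$. Now $\E_{z,z'}C_4(k_{zz'})=\oct(h_G)$, and $\E w_{zz'}\le d_2^2d_3^2+4\delta^{1/4}$ by Lemma \ref{lem:count}. By H\"older's inequality,
\[
S^2\le d_1\big(d_2^2d_3^2+4\delta^{1/4}\big)^{1/2}\e^{1/4}\prod_{i=1}^3(d_i+\delta)\le4\e^{1/4}(d_1d_2d_3)^2.\qedhere
\]
\end{proof}

\subsection{Weak regularity}
We need versions of the lemmas of Chung \cite{Chung} and of Frieze and Kannan \cite{FK}.

\begin{lemma}\label{lem:chung}
Let $k_1,\dots,k_m:V^3\to[0,1]$ and $0<\delta<1$. There is a partition of $V$ into at most $\Tw(4\lceil m\delta^{-3}\rceil)$ parts such that all but $\delta|V|^3$ triples lie in boxes $V_i\times V_j\times V_k$ on which each of the functions is within $\delta$ of its mean in $\|\cdot\|_\square$.
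\end{lemma}
\begin{proof}
Start with one part. If a partition into $t$ parts fails, choose $\pm1$-valued witnesses for each failing box and refine by all of them. This gives at most $t2^{3t^2}$ parts. The sum of the mean squares of the conditional expectations of $k_1,\dots,k_m$ on the boxes increases by at least $\delta^3$, and it never exceeds $m$. Each step costs at most four exponentiations.
\end{proof}

A partition $\calB$ of $V^2$ divides $V^3$ into \emph{atoms}, according to the parts containing $(x,y)$, $(x,z)$ and $(y,z)$. Let $f_{\calB}$ be the conditional expectation of $f:V^3\to[0,1]$ on these atoms.

\begin{lemma}\label{lem:FK}
For $\gamma>0$, there is a refinement $\calB'$ of $\calB$ with $|\calB'|\le8^{\gamma^{-2}}|\calB|$ such that
\[
|\E\,(f-f_{\calB'})(x,y,z)\,a_1(x,y)a_2(x,z)a_3(y,z)|\le\gamma
\]
for all $[-1,1]$-valued $a_1,a_2,a_3$.
\end{lemma}
\begin{proof}
While the conclusion fails, refine by three $\pm1$-valued witnesses. This multiplies the number of parts by at most $8$ and increases $\E f_{\calB'}^2$ by more than $\gamma^2$.
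\end{proof}

\subsection{Codes and decoding}
A family of $\pm1$-valued functions on a finite set is \emph{separated} if any two members with different indices disagree on at least a quarter of the set. By Hoeffding's inequality, a Hamming ball of radius $N/4$ contains at most an $e^{-N/8}$ proportion of $\{\pm1\}^N$. Choosing words greedily, we obtain for each $D\ge3$ a map
\[
c_D:\F_2^{2^{D-3}}\times\F_2^D\to\{\pm1\}
\]
for which the functions $c_D(\alpha,\cdot)$ are separated.

We also use a quadratic code. For $\chi\in\F_2^m$, $u=(u_0,\dots,u_{2m})\in\F_2^{2m+1}$ and $\zeta\in\F_2^{2m}$, let
\[
\sigma((\chi,u),\zeta)=(-1)^{u_0+\sum_{i=1}^{2m}u_i\zeta_i+\sum_{i=1}^m\chi_i\zeta_i\zeta_{m+i}}.
\]
A non-zero multilinear polynomial of degree at most $2$ over $\F_2$ is non-zero at a quarter or more of all points. So the functions $\sigma((\chi,u),\cdot)$ are separated. Moreover, if $\chi$ is fixed and $u$ is uniform, then the values at different points $\zeta$ are uniform and pairwise independent.

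\begin{definition}
Let $\calQ$ partition a set containing $\Omega$. A function $\pi$ is \emph{$\kappa$-determined on $\Omega$} by $\calQ$ if there is a function $\tilde\pi$, constant on each part of $\calQ$, which differs from $\pi$ on at most $\kappa|\Omega|$ elements of $\Omega$.
\end{definition}

The point of the next lemma is that its conclusion does not depend on the size of $Z\setminus Z'$.

\begin{lemma}[Decoding]\label{lem:decode}
Let $\pi$ be a function on $\Omega$, and let the functions $c(\alpha,\cdot)$ on $Z$ be separated. Let $Z'\subseteq Z$ with $|Z'|\ge\frac78|Z|$, and let $\psi:\Omega\times Z\to\{\pm1\}$ be such that each $\psi(\cdot,z)$ is constant on the parts of $\calQ$. If $c(\pi(p),z)\ne\psi(p,z)$ for at most $\eta|\Omega||Z|$ elements $(p,z)\in\Omega\times Z'$, then $\pi$ is $16\eta$-determined on $\Omega$.
\end{lemma}
\begin{proof}
Choose $p\in\Omega$ uniformly, and then $p'\in\Omega$ uniformly from the same part. Then $p'$ is uniform on $\Omega$. If $\pi(p)\ne\pi(p')$, there are at least $|Z|/8$ elements $z\in Z'$ at which $\psi$ is wrong for $p$ or for $p'$. Hence $\Pr[\pi(p)\ne\pi(p')]\le16\eta$. Define $\tilde\pi$ using the best choice of $p'$ in each part.
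\end{proof}

\section{Upper Bounds}\label{sec:UB}

In this section and the next, $\e=\e_1$ is sufficiently small, and $\e_2$ is non-increasing with $\e_2(x)\le(\e/x)^{100}$. Thus $F$ is non-decreasing and $F(x)\ge\Tw(x)$.

\begin{proposition}\label{prop:UB}
Let $I=\lceil100\e^{-5/4}\rceil$. Every $3$-graph $H=(V,E)$ has an $(\e,\e_2(\ell))$-regular $(t,\ell)$-decomposition with $t\le F^{(2I)}(1)$ and $\ell\le F^{(2I-2)}(1)$.
\end{proposition}
\begin{proof}
Let $f=\overline E$, $\ell_i=F^{(2i)}(1)$ and $t_i=\Tw(\lceil\e_2(\ell_i)^{-4}\rceil)$. Since $\e_2(\ell_i)$ is small,
\[
\ell_i8^{t_i^8}\le2^{2^{t_i}}\le\Tw(F(\ell_i))\le\ell_{i+1}.
\]
Let $\calB_0=\{V^2\}$, and obtain $\calB_{i+1}$ from $\calB_i$ by Lemma \ref{lem:FK} with $\gamma=t_i^{-4}$. Then $|\calB_i|\le\ell_i$. By orthogonality, there is $i<I$ for which $g=f_{\calB_{i+1}}-f_{\calB_i}$ satisfies $\E g^2\le\e^{5/4}/100$. Put $\ell=\ell_i$, $\delta=\e_2(\ell)$ and $f'=f-f_{\calB_{i+1}}$.

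Apply Lemma \ref{lem:chung} with parameter $\delta$ to the following at most $3\ell+\ell^3$ functions: $B(x,y)$, $B(x,z)$ and $B(y,z)$ for each $B\in\calB_i$, and the product of $g^2$ with each atom of $\calB_i$. We obtain $\calP_1$ with $t\le t_i\le\ell_{i+1}$ parts. Let $\calP_2$ consist of the intersections of the parts of $\calB_i$ with products of two vertex parts.

We discard a triad $G=(X,Y,Z;P,P',P'')$ if any of the following holds:
\begin{itemize}
\item its box fails the conclusion of Lemma \ref{lem:chung};
\item one of $X,Y,Z$ has size less than $\e|V|/(20t)$;
\item some $d_j$ is less than $\e/(20\ell)$;
\item the mean of $g^2$ on its triangles exceeds $\e^{1/4}/50$.
\end{itemize}
The proportion of triples discarded is at most $\delta+3\e/20+3\e/20+\e/2\le\e$. It suffices to show that every remaining triad $G$ has $\dev_{2,3}(\e,\delta)$.

Each component of $G$ is within $\delta$ of its density in $\|\cdot\|_\square$, so it has $\dev_2(\delta)$. From now on we average over $X\times Y\times Z$. Let $w=d_1d_2d_3\ge(\e/20\ell)^3$. Lemma \ref{lem:count} gives $w/2\le\E1_G\le2w$ and $\oct(1_G)\le w^4+12\delta$, so $\|1_G\|_{\oct}\le2w^{1/2}$. As $f_{\calB_i}$ is constant on the triangles of $G$, there is a constant $c$ with
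\[
h_G=f'1_G+g1_G+c1_G.
\]

By the choice of $\calB_{i+1}$, the correlation of $f'1_G$ with any product of three $[-1,1]$-valued functions of pairs is at most $t_i^{-4}(20t/\e)^3\le\delta^{1/2}$. Once $x_1,y_1,z_1$ are fixed, the octahedral average is such a correlation. Therefore
\[
\|f'1_G\|_{\oct}\le\delta^{1/16}\le0.1\,\e^{1/8}w^{1/2}.
\]
Next, $\E g^21_G\le\e^{1/4}w/25$, so Lemma \ref{lem:pasch} gives
\[
\|g1_G\|_{\oct}\le\big(25^{-4}\e w^4+4\delta\big)^{1/8}\le0.3\,\e^{1/8}w^{1/2}.
\]
Finally, $\E h_G=0$ implies $|c|\le2\delta^{1/2}/w+(\e^{1/4}/50)^{1/2}\le0.2\,\e^{1/8}$, and so $\|c1_G\|_{\oct}\le0.4\,\e^{1/8}w^{1/2}$. The triangle inequality now yields $\oct(h_G)\le\e w^4$.
\end{proof}

\section{Lower Bounds}\label{sec:LB}

This section is devoted to the following statement. A triple is \emph{crossing} if it has one vertex on each of the three sides.

\begin{proposition}\label{prop:LB}
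There is an absolute constant $c_0>0$ such that, for every $M$, there are arbitrarily large tripartite $3$-graphs $H_0$ with the following property. If $H$ is a $3$-graph on the same vertices which agrees with $H_0$ on crossing triples, then every $(\e,\e_2(\ell))$-regular $(t,\ell)$-decomposition of $H$ with $t,\ell\le M$ satisfies
\[
\min\{t,\ell\}\ge F^{(c_0\e^{-5/4})}(1).
\]
\end{proposition}

\subsection{Parameters}
Let $R$ be a large absolute constant, and let $\e$ be small in terms of $R$. Constants implicit in $O(\cdot)$ are absolute and do not depend on $R$. Set
\[
\kappa=10^{-3},\quad \xi=R\e^{1/8},\quad a=R^2\e^{1/8},\quad q=\Big\lfloor\frac1{R\e}\Big\rfloor,\quad r=\Big\lfloor\frac1{Ra^2}\Big\rfloor,\quad s=qr.
\]
Then $s\ge\e^{-5/4}/(4R^6)$. Fix a bijection $(b,i)\mapsto j(b,i)$ from $\mathbb Z_q\times[r]$ to $[s]$, and let $\Lambda$ be the group $\mathbb Z_q\times\F_2^r$.

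Let $m_1$ be the even integer with $1/\e\le2^{2m_1}<16/\e$. Given an even $m_j$, put $h_j=m_j/2$ and
\[
D_{j,0}=\Big\lfloor\tfrac15\log_2\frac1{\e_2(m_j)}\Big\rfloor,\qquad D_{j,k+1}=2^{D_{j,k}-3},\qquad m_{j+1}=\tfrac12D_{j,h_j}.
\]
Induction on $k$ gives $D_{j,k}\ge2\Tw(k)+8$, and $m_{j+1}$ is again even. Writing $x_j=\lceil1/\e_2(m_j)\rceil$, we also have $D_{j,1}\ge x_j^{1/5}/16$ up to a factor of $2$, and hence $D_{j,2}\ge2x_j$. Since $h_j\ge2$, it follows that $m_{j+1}\ge\Tw(m_j/2)$ and $m_{j+1}\ge x_j\ge2m_j$. Consequently $m_{j+3}\ge\Tw(m_{j+2}/2)\ge\Tw(x_j)=F(m_j)$, and so
\begin{equation}\label{eq:growth}
m_s\ge F^{((s-1)/3)}(1).
\end{equation}

\subsection{The construction}
The vertex set $V$ has three sides. Each side is divided into nine \emph{classes} of size $n$, indexed by $\mathbb Z_9$. Here $n$ is large and suitably divisible. All $o(\cdot)$ terms refer to $n\to\infty$ with $\e,\e_2,M$ fixed, and they are uniform in all other choices.

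\smallskip\noindent\emph{Vertex labels.}
Each vertex $v$ has labels
\[
\zeta_1(v)\in\F_2^{2m_1}\qquad\text{and}\qquad\omega_{j,k}(v)\in\F_2^{D_{j,k}}\quad(j\in[s],\ 0\le k\le h_j).
\]
We choose them so that each label is exactly equidistributed on each class. Put $\zeta_{j+1}=\omega_{j,h_j}$, so that $\zeta_j$ takes values in $\F_2^{2m_j}$ for every $j$.

\smallskip\noindent\emph{Pair labels.}
These are defined for $x,y$ on different sides, and are symmetric in $x$ and $y$. First, there are labels $\lambda(x,y)\in\Lambda$ and $u_j(x,y)\in\F_2^{2m_j+1}$ for $j\in[s]$. We require the following.
\begin{itemize}
\item[(Q1)] If $A'$ and $B'$ are subsets of classes on different sides, then each value of $(\lambda,u_1,\dots,u_s)$ is taken on its proportional share of $A'\times B'$, up to $o(n^2)$ pairs.
\end{itemize}
Independent uniform labels satisfy (Q1) with high probability, by Hoeffding's inequality and a union bound over $2^{O(n)}$ rectangles.

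The other pair labels are functions of the vertex labels. Let
\[
\chi_0(x,y)=(-1)^{\langle\zeta_1(x),\zeta_1(y)\rangle}.
\]
For $j\in[s]$, with $x$ on the lower-numbered side, let $\chi_j(x,y)\in\F_2^{m_j}$ list, as bits, the $2h_j$ signs
\begin{equation}\label{eq:bits}
c_{D_{j,k}}\big(\omega_{j,k+1}(x),\omega_{j,k}(y)\big),\qquad c_{D_{j,k}}\big(\omega_{j,k+1}(y),\omega_{j,k}(x)\big)\qquad(0\le k<h_j).
\end{equation}
Put $\pi_j=(\chi_j,u_j)$. For a pair $p=(x,y)$ and a vertex $z$, write $\sigma_j(p,z)=\sigma(\pi_j(p),\zeta_j(z))$.

\smallskip\noindent\emph{Edges.}
Let $\phi(v)=\max\{-1,\min\{1,v\}\}$. For $(b,\rho)\in\Lambda$, define
\[
K_{(b,\rho)}(p,z)=\phi\Big(a\sum_{i=1}^r(-1)^{\rho_i}\sigma_{j(b,i)}(p,z)\Big).
\]
Since $\log_2|\Lambda|\le1/(8\e)\le2^{2m_1-3}$, we may regard $\Lambda$ as a subset of the first domain of $c_{2m_1}$.

Fix a bijection from $\mathbb Z_9$ to $[3]\times\{0,1,2\}$. Given three classes on different sides, the sum of their indices then specifies one of the sides, called the \emph{apex}, and a \emph{kind}. For $x,y,z$ in these classes, with $z$ on the apex side, set
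\[
\Phi(x,y,z)=\begin{cases}
\chi_0(x,y)&\text{for kind }0,\\
c_{2m_1}(\lambda(x,y),\zeta_1(z))&\text{for kind }1,\\
K_{\lambda(x,z)+\lambda(y,z)}((x,y),z)&\text{for kind }2.
\end{cases}
\]
We view $\Phi$ as a symmetric function on crossing triples. Note that for any classes $A,B$ on different sides and any kind, there is a class $C$ such that $(A,B,C)$ has that kind and has its apex at $C$.

Make each crossing triple an edge of $H_0$ independently with probability $(1+\Phi)/2$. Hoeffding's inequality and a union bound over $2^{O(n^2)}$ choices of $\pm1$-valued test functions allow us to fix an outcome with the following property.
\begin{itemize}
\item[(Q2)] For classes $A,B,C$ on different sides and all $[-1,1]$-valued $a_1,a_2,a_3$,
\[
\sum_{A\times B\times C}(2\overline E-1-\Phi)(x,y,z)\,a_1(x,y)a_2(x,z)a_3(y,z)=o(n^3).
\]
\end{itemize}

We record one consequence of (Q1). Fix $\nu\in\Lambda$, vertices $z,z'$ and a pair $p$, and imagine resampling the labels $u_j(p)$. The pairs $(\sigma_j(p,z),\sigma_j(p,z'))$ are then independent for different $j$. Each is uniform on $\{\pm1\}^2$ if $\zeta_j(z)\ne\zeta_j(z')$, and uniform on the diagonal otherwise. So the expectation $\Gamma_\nu(z,z')$ of $K_\nu(p,z)K_\nu(p,z')$ does not depend on $p$. Splitting two classes $A,B$ on different sides according to their vertex labels and applying (Q1), we get
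\begin{equation}\label{eq:cov}
\|K_\nu(\cdot,z)K_\nu(\cdot,z')-\Gamma_\nu(z,z')\|_\square=o(1)\quad\text{on }A\times B.
\end{equation}

For the rest of the section, fix $H$ and a decomposition $(\calP_1,\calP_2)$ as in Proposition \ref{prop:LB}, and put $\delta=\e_2(\ell)$. We do not assume that $\calP_1$ refines the classes. The word ``determined'' refers to $\calP_1$ for vertex labels and to $\calP_2$ for pair labels. The letters $A,B,C$ denote classes on different sides.

\subsection{From pairs to vertices}
The first half of the alternation uses only the regularity of $\calP_2$.

\begin{lemma}\label{lem:down}
Let $\chi(x,y)=c(\alpha(x),\beta(y))$ on $A\times B$, where the functions $y\mapsto c(\alpha_0,\beta(y))$ on $B$ are separated. Suppose $\chi$ is $\kappa$-determined on $A\times B$, and that either
\begin{enumerate}[(a)]
\item $\beta$ is $\frac18$-determined on $B$, or
\item $\beta$ takes at most $\delta^{-1/5}$ values.
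\end{enumerate}
Then $\alpha$ is $\frac18$-determined on $A$.
\end{lemma}
\begin{proof}
Let $B'=\{y\in B:\beta(y)=\tilde\beta(y)\}$ in case (a), and $B'=B$ in case (b). Either way, each $V_j\cap B'$ splits into at most $\delta^{-1/5}$ sets on which $\beta$ is constant.

Take $\tilde\chi$ to be $\pm1$-valued on $V^2$. Let $\chi'$ equal $\tilde\chi$ on the parts with $\dev_2(\delta)$, and $0$ elsewhere. Then $\chi'\ne\chi$ on at most $(\kappa+O(\e))n^2$ pairs of $A\times B$. If $\mu_{ij}$ is the mean of $\chi'$ on $V_i\times V_j$, then $\|\chi'-\mu_{ij}\|_\square\le\ell\delta^{1/4}$ there. Define $\psi=\sgn(\mu_{ij})$ on $V_i\times V_j$.

Fix $i,j$ and one of the sets $Y\subseteq V_j\cap B'$ on which $\beta$ is constant. The pairs of $(V_i\cap A)\times Y$ at which $\chi\ne\psi$ form a rectangle $X\times Y$. On it $\chi=-\sgn(\mu_{ij})$, so
\[
|X||Y|-2\big|\{p\in X\times Y:\chi'(p)\ne\chi(p)\}\big|\le\sum_{X\times Y}\chi\chi'\le\ell\delta^{1/4}|V_i||V_j|.
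\]
Summing over $i,j,Y$, we see that $\chi\ne\psi$ on at most
\[
(2\kappa+O(\e))n^2+\ell\delta^{1/20}|V|^2\le n^2/128
\]
pairs of $A\times B'$. Now apply Lemma \ref{lem:decode}.
\end{proof}

\subsection{Averaging over a triad}
Call a triad of the decomposition \emph{good} if it has $\dev_{2,3}(\e,\delta)$, its components have density at least $\e/\ell$, and its vertex sets have size at least $\e|V|/t$. At most $7\e|V|^3$ triples lie outside good triads. For a good triad $G$, put $\mu_G=2d_H(G)-1$.

The components $P'$ and $P''$ of a triad may be correlated with very fine vertex labels. The next lemma shows that, because of \eqref{eq:cov}, we may nevertheless average over $z$ without restricting to triangles.

\begin{lemma}\label{lem:triad}
Let $G=(X,Y,Z;P,P',P'')$ be good, let $Z'\subseteq Z\cap C$, and let $K:(A\times B)\times Z'\to[-1,1]$. Assume:
\begin{enumerate}[(i)]
\item for all $z,z'\in Z'$ there is $\Gamma(z,z')\in[-1,1]$ with $\|K(\cdot,z)K(\cdot,z')-\Gamma(z,z')\|_\square=o(1)$ on $A\times B$;
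\item $\Phi=K$ on all but at most $\theta d_1d_2d_3|X||Y||Z|$ triangles of $G$ in $A\times B\times Z'$.
\end{enumerate}
Then
\[
\sum_{p\in P\cap(A\times B)}\Big|\sum_{z\in Z'}\big(K(p,z)-\mu_G\big)\Big|\le(5\e^{1/8}+2\theta)|P||Z|.
\]
\end{lemma}
\begin{proof}
Let $f(p)$ be the sign of the inner sum for $p\in P\cap(A\times B)$, and $0$ otherwise. Extend $K$ and $\Gamma$ by zero, and average over $X\times Y\times Z$. We must show that $J=\E\,fZ'(K-\mu_G)$ is at most $(5\e^{1/8}+2\theta)d_1$. With $\Delta(x,y,z)=P'(x,z)P''(y,z)-d_2d_3$, we have
\begin{equation}\label{eq:split}
d_2d_3J=\E\,fZ'P'P''(K-\mu_G)+\mu_G\,\E\,fZ'\Delta-\E\,f\Delta K.
\end{equation}
In the first term, replace $K$ by $\Phi$ using (ii), and then by $2\overline E-1$ using (Q2). What remains is $2\E\,h_GfZ'$. By Lemma \ref{lem:disc}, the first term is thus at most $(4\e^{1/8}+2\theta)d_1d_2d_3+o(1)$. The second term is at most $2\delta^{1/4}$ by Lemma \ref{lem:count}.

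By Cauchy--Schwarz, the square of the third term is at most
\[
\E_{z,z'}\E_{x,y}\,A(x)B(y)\,\Delta(x,y,z)\Delta(x,y,z')\,K((x,y),z)K((x,y),z').
\]
For fixed $z,z'$, the product of the two factors $\Delta$ is a sum of four functions of the form $a_1(x)a_2(y)$ with $|a_1|,|a_2|\le1$. So (i) lets us replace the two factors $K$ by $\Gamma(z,z')$ at a cost of $o(1)$. Now expand the factors $\Delta$, and use Lemma \ref{lem:count} to replace each occurrence of $P'$ or $P''$ by its density. The main terms cancel, and there are eight replacements. Hence the third term is at most $(8\delta^{1/4}+o(1))^{1/2}$ in absolute value.

Since $\delta^{1/8}\le(\e/\ell)^{12}$, the last two terms of \eqref{eq:split} and the $o(1)$ total at most $\e^{1/8}d_1d_2d_3$ for large $n$.
\end{proof}

\subsection{From vertices to pairs}
We first treat kinds $0$ and $1$.

\begin{lemma}\label{lem:base}
Suppose $\Phi(x,y,z)=c(\pi(x,y),\beta(z))$ on $A\times B\times C$, where the functions $z\mapsto c(\alpha,\beta(z))$ on $C$ are separated. If $\beta$ is $\frac18$-determined on $C$, then $\pi$ is $O(\e^{1/8})$-determined on $A\times B$.
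\end{lemma}
\begin{proof}
Let $C'=\{z\in C:\beta(z)=\tilde\beta(z)\}$, and take $P\in\calP_2$ and $Z\in\calP_1$. If some good triad $G$ has first component $P$ and third vertex set $Z$, choose one and put $\psi=\sgn(\mu_G)$ on $P\times Z$. Otherwise put $\psi=1$. The latter case covers at most $7\e|V|^3$ triples.

In the former case, $K(p,z)=c(\pi(p),\beta(z))$ does not depend on $z\in Z'=Z\cap C'$. So Lemma \ref{lem:triad} applies with $\Gamma=1$ and $\theta=0$. As $|K-\mu_G|\ge1$ wherever $K\ne\psi$, there are at most $5\e^{1/8}|P||Z|$ such elements of $(P\cap(A\times B))\times Z'$. Sum over $P$ and $Z$, and apply Lemma \ref{lem:decode}.
\end{proof}

\begin{corollary}\label{cor:start}
The label $\zeta_1$ is $\frac18$-determined on every class, and $\lambda$ is $O(\e^{1/8})$-determined on every $A\times B$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:base} to kind $0$, with $\beta$ constant and $c(\alpha,\beta)=\alpha\in\{\pm1\}$. It shows that $\chi_0$ is $\kappa$-determined on every $A\times B$. Distinct characters of $\F_2^{2m_1}$ disagree on half of all points, and $2^{2m_1}<16/\e\le\delta^{-1/5}$. So Lemma \ref{lem:down}(b) gives the first assertion. The second follows from Lemma \ref{lem:base} applied to kind $1$.
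\end{proof}

We come to the main step.

\begin{lemma}\label{lem:up}
Let $j\in[s]$. If $\zeta_j$ is $\frac18$-determined on every class, then $\pi_j$ is $\kappa$-determined on every $A\times B$.
\end{lemma}
\begin{proof}
Write $j=j(b,i)$. Choose $C$ so that $(A,B,C)$ has kind $2$ and has its apex at $C$. Let $C'=\{z\in C:\zeta_j(z)=\tilde\zeta_j(z)\}$.

By Corollary \ref{cor:start} there are functions $\lambda_A,\lambda_B:V^2\to\Lambda$, constant on the parts of $\calP_2$, which differ from $\lambda$ on $O(\e^{1/8})n^2$ pairs of $A\times C$ and of $B\times C$ respectively. Call a part $P'$ \emph{$A$-pure} if $\lambda\ne\lambda_A$ on at most $\xi|P'|$ pairs of $P'\cap(A\times C)$. Call $(x,z)\in A\times C$ \emph{faithful} if its part is $A$-pure and $\lambda(x,z)=\lambda_A(x,z)$. The number of unfaithful pairs is $O(\e^{1/8}/\xi)n^2=O(n^2/R)$. Make the same definitions for $B\times C$.

For $P\in\calP_2$, $Z\in\calP_1$ and $\nu\in\Lambda$, call $(P,Z,\nu)$ \emph{usable} if there is a good triad $(X,Y,Z;P,P',P'')$ in which $P'$ is $A$-pure, $P''$ is $B$-pure, and $\lambda_A(P')+\lambda_B(P'')=\nu$. Write $P_{xy}$ and $Z_z$ for the parts containing $(x,y)$ and $z$.

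\begin{claim}\label{cl:usable}
Choose $(x,y,z)\in A\times B\times C$ and $\rho\in\F_2^r$ uniformly and independently. The probability $\eta$ that $(P_{xy},Z_z,(b,\rho))$ is not usable is $O(1/R)$.
\end{claim}
\begin{proof}
Let $\nu(x,y,z)=\lambda(x,z)+\lambda(y,z)$, and let $\mathcal E$ be the event that its first coordinate is $b$. For fixed $x$, the function $\nu(x,\cdot,\cdot)$ is equidistributed, up to $o(n^2)$, on every rectangle in $B\times C$. To see this, split the rectangle by the value of $\lambda(x,z)$ and use (Q1). The analogous statement holds for fixed $y$.

For fixed $x$ and $\nu_0$, the set of $(y,z)$ with $(P_{xy},Z_z,\nu_0)$ not usable is a disjoint union of at most $t$ rectangles. Summing over $\nu_0\in\{b\}\times\F_2^r$ gives
\[
\eta/q=\Pr\big[\mathcal E\text{ holds and }(P_{xy},Z_z,\nu(x,y,z))\text{ is not usable}\big]+o(1).
\]
If $(P_{xy},Z_z,\nu(x,y,z))$ is not usable, then either the triad containing $(x,y,z)$ is not good, or one of $(x,z)$ and $(y,z)$ is unfaithful. The first alternative has probability $O(\e)$. For fixed $x$, the set of $(y,z)$ with $(x,z)$ unfaithful is a rectangle. So the probability that $\mathcal E$ holds and $(x,z)$ is unfaithful is $O(1/(Rq))+o(1)$, and likewise for $(y,z)$. Thus $\eta=O(\e q+1/R)=O(1/R)$.
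\end{proof}

Suppose $(P,Z,\nu)$ is usable, with witness $G$, and let $Z'=Z\cap C'$. By Lemma \ref{lem:count}, a subset of $P'$ of size at most $\xi|P'|$ supports at most
\[
(\xi d_1d_2d_3+2\delta^{1/4})|X||Y||Z|\le2\xi d_1d_2d_3|X||Y||Z|
\]
triangles of $G$, and the same is true of $P''$. By purity, $K_\nu$ therefore satisfies hypothesis (ii) of Lemma \ref{lem:triad} with $\theta=4\xi$. It satisfies (i) by \eqref{eq:cov}. Hence
\begin{equation}\label{eq:usable}
\sum_{p\in P\cap(A\times B)}\Big|\sum_{z\in Z'}\big(K_\nu(p,z)-\mu_G\big)\Big|\le13\xi|P||Z|.
\end{equation}

We now isolate the $i$th step of the walk. Take $\rho\in\F_2^r$ with $\rho_i=0$, and let $\rho'$ be obtained by changing $\rho_i$ to $1$. Put
\[
S_\rho(p,z)=a\sum_{i'\ne i}(-1)^{\rho_{i'}}\sigma_{j(b,i')}(p,z),\qquad g_\rho=\phi(S_\rho+a)-\phi(S_\rho-a).
\]
Then $K_{(b,\rho)}-K_{(b,\rho')}=\sigma_jg_\rho$. Also $g_\rho\ge0$ everywhere, and $g_\rho=2a$ wherever $|S_\rho|\le1/2$.

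If $(P,Z,(b,\rho))$ and $(P,Z,(b,\rho'))$ are both usable, two applications of \eqref{eq:usable} give a constant $\mu$, depending on $P,Z,\rho$, with
\[
\sum_{p\in P\cap(A\times B)}\Big|\sum_{z\in Z'}\big(\sigma_j(p,z)g_\rho(p,z)-\mu\big)\Big|\le26\xi|P||Z|.
\]
In this case put $\psi_\rho=\sgn(\mu)$ on $P\times Z$; otherwise put $\psi_\rho=1$ there. For fixed $p$, the sign $\sigma_j(p,z)$ is constant on $Z'$. If it is opposite to $\sgn(\mu)$, the inner sum has absolute value at least $\sum_{z\in Z'}g_\rho(p,z)$. So, when both triples are usable, the number of $(p,z)\in(P\cap(A\times B))\times Z'$ with $\sigma_j\ne\psi_\rho$ and $|S_\rho|\le1/2$ is at most
\[
\frac{26\xi}{2a}|P||Z|=\frac{13}{R}|P||Z|.
\]

Finally, choose $\rho$ uniformly subject to $\rho_i=0$. By Claim \ref{cl:usable}, the expected proportion of $A\times B\times C$ on which one of the two triples is not usable is at most $2\eta=O(1/R)$. For each $(p,z)$, Chebyshev's inequality gives $\Pr[|S_\rho(p,z)|>1/2]\le4a^2r\le4/R$. Thus for some $\rho$ we have $\sigma_j\ne\psi_\rho$ on only $O(n^3/R)$ elements of $(A\times B)\times C'$. By Lemma \ref{lem:decode}, $\pi_j$ is $O(1/R)$-determined on $A\times B$. This suffices if $R$ is large enough.
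\end{proof}

\subsection{Proof of Proposition \ref{prop:LB}}
The label $\zeta_1$ is $\frac18$-determined on every class by Corollary \ref{cor:start}. Suppose the same is true of $\zeta_j$, where $j\in[s]$. We show that $\ell\ge m_j$, and that $\zeta_{j+1}$ is $\frac18$-determined on every class.

By Lemma \ref{lem:up}, both $u_j$ and $\chi_j$ are $\kappa$-determined on every $A\times B$. On each of the $t^2$ rectangles $(V_i\cap A)\times(V_{i'}\cap B)$, the function $\tilde u_j$ takes at most $\ell$ values. So (Q1) gives $1-\kappa\le\ell\,2^{-2m_j-1}+o(1)$, and hence $\ell\ge m_j$.

It follows that $\omega_{j,0}$ takes at most $\e_2(m_j)^{-1/5}\le\delta^{-1/5}$ values. Each sign in \eqref{eq:bits} is $\kappa$-determined, and both orientations are listed. So Lemma \ref{lem:down}(b) shows that $\omega_{j,1}$ is $\frac18$-determined on every class. Lemma \ref{lem:down}(a) then gives the same for $\omega_{j,2},\dots,\omega_{j,h_j}=\zeta_{j+1}$ in turn. This completes the induction.

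We conclude that $\ell\ge m_s$. Also, $\zeta_s$ is equidistributed and $\frac18$-determined on a class, so $t\ge\frac78\,2^{2m_s}\ge m_s$. The proposition follows from \eqref{eq:growth} and $s\ge\e^{-5/4}/(4R^6)$.\qed

\section{Putting it all together}\label{sec:together}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $\bar\e_2$ is non-increasing and satisfies $\bar\e_2(x)\le(\e_1/x)^{100}$, so Sections \ref{sec:UB} and \ref{sec:LB} apply to it.

Proposition \ref{prop:UB} gives every $3$-graph an $(\e_1,\bar\e_2(\ell))$-regular $(t,\ell)$-decomposition with $t\le F^{(2I)}(1)$ and $\ell\le F^{(2I-2)}(1)$. Choose $\ell'\ge\ell$ with $\e_2(\ell')=\bar\e_2(\ell)$. Then $\ell'\le1/\e_2(\ell')\le F(\ell)$. Adding empty parts produces an $(\e_1,\e_2(\ell'))$-regular $(t,\ell')$-decomposition, which proves both upper bounds.

Conversely, let $(T,L)$ be sufficient for $\calH$. Apply Proposition \ref{prop:LB} to $\bar\e_2$ with $M=\max\{T,L\}$. By Fact \ref{fact:univ}, there are arbitrarily large $H\in\calH$ to which its conclusion applies. An $(\e_1,\e_2(\ell))$-regular decomposition is also $(\e_1,\bar\e_2(\ell))$-regular, so both $T$ and $L$ are at least $F^{(c_0\e_1^{-5/4})}(1)$.
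\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wowzer}]
Since $F(x)\ge\Tw(x)$, we have $F^{(m)}(1)\ge W(m)$ for all integers $m$. If $\e_1$ is small in terms of $K$ and $x\ge1/\e_1$, then $F(x)\le\Tw(\lceil x^{2K}\rceil)\le\Tw(\Tw(x))$. As $W(\lceil1/\e_1\rceil)\ge1/\e_1$, this gives $F^{(m)}(1)\le W(2m+\lceil1/\e_1\rceil)$. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:jumps}]
Choose $0<c<1$ with $c_0c^{-5/4}\ge c_1$. The function $F$ depends only on $\e_2$. So the lower bound of Theorem \ref{thm:main} at $c\e_1$ is at least its upper bound at $\e_1$.
\end{proof}

We finish by showing that the hypothesis on $\e_2$ cannot simply be dropped. Let $\e_2(x)=x^{-1/2}$, take $t=1$, and split $V^2$ at random into $\ell$ parts. With high probability every triad satisfies $\oct(h_G)\le\oct(1_G)=\ell^{-12}+o(1)$, while Definition \ref{def:dev} permits $d_i'=\ell^{-1/2}$. The decomposition is therefore regular as soon as $\ell^6\ge2/\e_1$. For this $\e_2$, every property has $L_{\calH}(\e_1,\e_2)=O(\e_1^{-1/6})$.

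\begin{thebibliography}{99}
\bibitem{Chung} F. R. K. Chung, \emph{Regularity lemmas for hypergraphs and quasi-randomness}, Random Structures Algorithms 2 (1991), 241--252.
\bibitem{CF} D. Conlon and J. Fox, \emph{Bounds for graph regularity and removal lemmas}, Geom. Funct. Anal. 22 (2012), 1191--1256.
\bibitem{FL} J. Fox and L. M. Lov\'asz, \emph{A tight lower bound for Szemer\'edi's regularity lemma}, Combinatorica 37 (2017), 911--951.
\bibitem{FR} P. Frankl and V. R\"odl, \emph{Extremal problems on set systems}, Random Structures Algorithms 20 (2002), 131--164.
\bibitem{FK} A. Frieze and R. Kannan, \emph{Quick approximation to matrices and applications}, Combinatorica 19 (1999), 175--220.
\bibitem{GH} F. Garbe and J. Hladk\'y, \emph{A tower lower bound for the degree relaxation of the Regularity Lemma}, Combin. Theory 5 (2025), no. 4, \#8.
\bibitem{GSW} L. Gishboliner, A. Shapira and Y. Wigderson, \emph{Regularity for hypergraphs with bounded $\VC_2$ dimension}, arXiv:2508.09969.
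\bibitem{G97} W. T. Gowers, \emph{Lower bounds of tower type for Szemer\'edi's uniformity lemma}, Geom. Funct. Anal. 7 (1997), 322--337.
\bibitem{G06} W. T. Gowers, \emph{Quasirandomness, counting and regularity for $3$-uniform hypergraphs}, Combin. Probab. Comput. 15 (2006), 143--184.
\bibitem{KNRS} Y. Kohayakawa, B. Nagle, V. R\"odl and M. Schacht, \emph{Weak hypergraph regularity and linear hypergraphs}, J. Combin. Theory Ser. B 100 (2010), 151--160.
\bibitem{MS16} G. Moshkovitz and A. Shapira, \emph{A short proof of Gowers' lower bound for the regularity lemma}, Combinatorica 36 (2016), 187--194.
\bibitem{MS19} G. Moshkovitz and A. Shapira, \emph{A tight bound for hypergraph regularity}, Geom. Funct. Anal. 29 (2019), 1531--1578.
\bibitem{MS3} G. Moshkovitz and A. Shapira, \emph{A tight bound for hypergraph regularity I}, arXiv:1804.05511.
\bibitem{NRS} B. Nagle, V. R\"odl and M. Schacht, \emph{Equivalent regular partitions of three-uniform hypergraphs}, Random Structures Algorithms (2024).
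\bibitem{Tao} T. Tao, \emph{A variant of the hypergraph removal lemma}, J. Combin. Theory Ser. A 113 (2006), 1257--1280.
\bibitem{T22} C. Terry, \emph{An improved bound for regular decompositions of $3$-uniform hypergraphs of bounded $\VC_2$-dimension}, Model Theory 2 (2023), 325--356.
\bibitem{T3} C. Terry, \emph{Growth of regular partitions 3: strong regularity and the vertex partition}, arXiv:2404.02024.
\bibitem{T4} C. Terry, \emph{Growth of regular partitions 4: strong regularity and the pairs partition}, arXiv:2404.02030.
\bibitem{TW} C. Terry and J. Wolf, \emph{Irregular triads in $3$-uniform hypergraph regularity}, arXiv:2111.01737.
\end{thebibliography}

\end{document}
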